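\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\xhdr}[1]{{\vspace{2mm}\noindent\bf #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\feas}{\mathcal{F}}
\newcommand{\good}{\mathcal{G}}
\newcommand{\rev}{\mathsf{Rev}}
\newcommand{\revex}{\mathsf{Rev}^{\mathrm{ex}}}
\newcommand{\dev}{\mathsf{Dev}}
\newcommand{\given}{\,|\,}

\begin{document}

\title{The Square-Root Law for Revenue and Welfare\\ in Multi-Parameter Mechanism Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
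\maketitle

\begin{abstract}
How much of the surplus created by a collective decision can be collected from the agents who benefit from it? Kleinberg and Yuan showed that a fraction of order $1/\sqrt{n}$ can be collected when each of $n$ agents has one private value with a suitably bounded distribution. We study the question for arbitrary sets of outcomes and arbitrary non-negative valuations, assuming only that the agents are independent and that the seller may do nothing.

We find that the square-root law needs no other hypothesis. In every environment, the VCG mechanism with one reserve, computed from one sample, earns $\Omega(1/\sqrt n)$ times the median of the efficient surplus. For priors of finite support we determine the sharp constant: the optimal mechanism earns a $(1-o(1))/\sqrt{2\pi n}$ fraction of the median, and of the mean under a very weak moment condition. We also show that the power to exclude agents multiplies revenue by at most $\sqrt{\pi n/2}+O(1)$. Public projects match both bounds. Finally, we estimate the revenue of individual environments by the supremum of an empirical process, and we settle an open question of Kleinberg and Yuan.
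\end{abstract}

\section{Introduction}
\label{sec:intro}

A platform choosing its features and a town choosing its bus routes both make decisions that benefit many people at once, and both would like the beneficiaries to pay. What share of the benefit can they hope to collect?

The classical obstacle is free-riding. In a \emph{public project}, which serves either all $n$ agents or none, an agent can be charged only to the extent that her report might change the decision. For typical independent values this happens with probability about $1/\sqrt n$, so a surplus of order $n$ yields revenue of order $\sqrt n$. Kleinberg and Yuan~\cite{KY} proved that no single-parameter environment is much worse. If no agent's value ever exceeds $c$ times the monopoly revenue obtainable from her, then under any feasibility constraint the revenue-to-welfare ratio is at least $1/(96c\sqrt n)$.

Their mechanism commits in advance to one outcome and sells it as a public project. This succeeds because their hypothesis makes one fixed outcome approximately efficient. In many allocation problems there is no such outcome, and the purpose of a mechanism is to find out what the agents want. Preferences then have many parameters, and revenue maximization becomes much harder: even for one buyer with correlated values for two items, no menu of bounded size approximates the optimal revenue~\cite{HN}. Does the square-root law survive in this setting? Is the public project really the worst case? Which environments do better? We address these questions in the following model.

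\begin{definition} \label{def:env}
An \emph{environment} consists of a finite set $X$ of outcomes, including a null outcome $o$, and $n$ independent random valuations $v_i : X \to \R_{\geq 0}$ with $v_i(o)=0$. It is \emph{finite} if each $v_i$ has finite support. Its \emph{surplus} is the random variable $Z = \max_{x \in X} \sum_i v_i(x)$, and $m$ denotes any median of $Z$. We write $\rev$ for the optimal expected revenue of a Bayesian incentive compatible, individually rational mechanism.
\end{definition}

An agent's values for different outcomes may be correlated in any way. The model thus includes combinatorial auctions with complements, combinatorial public projects, and allocation with externalities. None of our bounds depends on the number of outcomes or the sizes of the supports.

A single buyer with the equal-revenue distribution has infinite expected value and pays at most $1$ in expectation, so a bound in terms of $\E[Z]$ requires some assumption on the distributions. Our first result shows that a bound in terms of the median requires none. The \emph{single-sample mechanism} draws one profile from the prior and computes its surplus $B$. It then runs VCG with the seller bidding $B$ for the null outcome. It is truthful in dominant strategies and ex post individually rational.

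\begin{theorem} \label{thm:sample}
In every environment, the single-sample mechanism has expected revenue at least $m/(300\sqrt n)$ and expected welfare at least $\E[Z]/2$.
\end{theorem}

For the optimal mechanism we obtain the exact leading constant.

\begin{theorem} \label{thm:sharp}
There is an absolute constant $C$ such that every finite environment satisfies
\[
m \leq \left(\sqrt{2\pi n} + C \log (2n)\right) \rev .
\]
If moreover $\E[Z^2] \leq c^2\, \E[Z]^2$ for some $c \geq 1$, then
\[
\E[Z] \leq \left(\sqrt{2\pi n} + C \log (2cn)\right) \rev .
\]
There are public projects in which $m/\rev$ and $\E[Z]/\rev$ are both at least $\sqrt{2\pi n}-O(1)$.
\end{theorem}

Thus the revenue-to-welfare ratio is at least $(1-o(1))/\sqrt{2\pi n}$ even when $c$ is as large as $e^{o(\sqrt n)}$. Behind this worst-case bound lies an estimate for each individual environment, which says that the seller can collect the part of the surplus that she cannot predict. Let
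\[
\dev = \E \Big[ \max_{x \in X} \sum_i \big( v_i(x) - \E[v_i(x)] \big) \Big].
\]

\begin{theorem} \label{thm:dev}
In a finite environment with values in $[0,1]$ and $\dev>0$,
\[
\rev \geq \frac{\dev}{10 \log_2 (2n/\dev)} .
\]
If each valuation is identically zero with probability at least $\delta>0$, then $\rev \leq \dev/\delta$.
\end{theorem}

For fixed $\delta$, then, revenue is linear in $n$ exactly when $\dev$ is, that is, when the outcomes violate a one-sided uniform law of large numbers.

Our last main result measures the cost of free-riding directly. Let $\revex$ be the optimal revenue when the seller may choose, along with the outcome, any set of agents to be excluded from its benefits.

\begin{theorem} \label{thm:excl}
Let $\kappa_n$ be the supremum of $\revex/\rev$ over finite public projects with $n$ agents. Then $\kappa_n = \sqrt{\pi n/2}+O(1)$, and every finite environment satisfies $\revex \leq (\kappa_n+2)\, \rev$.
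\end{theorem}

Kleinberg and Yuan also asked whether, for i.i.d.\ uniform values, the public project \emph{exactly} minimizes the revenue-to-welfare ratio among all feasibility constraints. We show in Section~\ref{sec:uniform} that it does, for every $n$. We do not know whether the constants in Theorems~\ref{thm:sharp} and~\ref{thm:excl} can be attained in dominant strategies outside single-parameter environments.

Our proofs combine mechanism design with three tools from probability. For Theorem~\ref{thm:sample}, we observe that VCG payments bound the terms of the Efron--Stein inequality. Low revenue therefore forces the surplus to be concentrated, and a concentrated surplus often lands just above the sampled reserve, where payments are large. For Theorems~\ref{thm:sharp} and~\ref{thm:dev}, we read the multipliers of the incentive constraints as the rates of a Markov chain, and use the chain to recover values from virtual values. For Theorem~\ref{thm:excl} we prove a one-sided contraction inequality that requires no symmetry.

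\xhdr{Related work.}
The difficulty of funding a single public project was established by Rob~\cite{Rob} and by Mailath and Postlewaite~\cite{MP}, and was explained in terms of influence by Al-Najjar and Smorodinsky~\cite{AS}. Hellwig~\cite{Hellwig} studies provision in large populations, Norman~\cite{Norman} studies the effect of exclusion, and Gopalan, Nisan and Roughgarden~\cite{GNR} relate the optimal revenue to Khintchine constants. These results concern a particular environment, or bound influence from above. The closest work to ours is~\cite{KY}, which introduced the problem of finding lower bounds valid under all feasibility constraints and connected it to anti-concentration.

The multi-parameter guarantees known to us rely on the seller's ability to withhold goods from individual buyers. Examples include logarithmic approximations to the surplus by affine maximizers~\cite{LS} and by item prices~\cite{BBM}, and constant approximations to the optimal revenue for independent items~\cite{BILW,CZ}. The latter papers use concentration of one buyer's utility to set bundle prices and entry fees, whereas we use concentration of the surplus across agents. The idea of using a sample as a reserve is due to Dhangwatnotai, Roughgarden and Yan~\cite{DRY}, who treat downward-closed single-parameter environments under regularity assumptions. Bergemann et al.~\cite{BCWWX} recently proved a distribution-free bound for multi-parameter two-sided markets; it concerns gains from trade under budget balance and downward-closed constraints.

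Our virtual valuations are those of Cai, Devanur and Weinberg~\cite{CDW}. In one dimension, values are reconstructed from virtual values by a positive operator in the work of Liu, Qin and Wang~\cite{LQW}. Couplings that preserve the distribution of types are familiar from Bayesian black-box reductions~\cite{HKM}. Our contraction inequality is modeled on the one for Rademacher sums in~\cite{LT}, and the scalar inequality that accompanies it was determined exactly, for identically distributed summands, by Mattner~\cite{Mattner}.

\section{Preliminaries}
\label{sec:prelims}

\xhdr{Bayesian mechanism design.}
A mechanism maps reported valuations to a random outcome and payments. Agents are risk-neutral with quasi-linear utility. In defining $\rev$ we require that truthful reporting maximize each type's expected utility when the others are truthful, and that this utility be non-negative. Requiring individual rationality ex post would not change $\rev$, since a positive expected payment can be collected in proportion to the reported value of the realized outcome. We ignore the trivial case in which $Z=0$ almost surely.

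In a \emph{single-parameter} environment the outcomes form a family $\feas \subseteq 2^{[n]}$ containing $o=\emptyset$, and agent $i$ has one value, which she receives if she belongs to the chosen set. The public project is $\feas=\{\emptyset,[n]\}$.

\xhdr{Variances.}
We write $y^+=\max\{y,0\}$. If $Y'$ is an independent copy of a bounded random variable $Y$, then
\begin{equation} \label{eq:var}
\Var(Y) = \E\big[((Y-Y')^+)^2\big].
\end{equation}
We use the Efron--Stein inequality in the following form~\cite[Theorem 3.1]{BLM}. If $Y$ is a bounded function of $n$ independent random variables, and $Y_i$ is any bounded function of all but the $i$th, then $\Var(Y) \leq \sum_i \E[(Y-Y_i)^2]$.

\xhdr{Virtual valuations.}
In a finite environment, let $T_i$ be the set of types of agent $i$ and let $f_i$ be the row vector of their positive probabilities. We regard her values $v_i(t,x)$ as a $T_i \times X$ matrix. Inequalities between vectors or matrices are entrywise. A $T_i \times T_i$ matrix $Q_i$ is \emph{admissible} if its off-diagonal entries are non-negative, its rows sum to zero, and $f_i Q_i \leq f_i$. The associated \emph{virtual valuation} is $\phi_i = (I-Q_i)v_i$. We write $\phi_i(x)$ for the random variable $\phi_i(t_i,x)$ with $t_i \sim f_i$. Observe that
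\begin{equation} \label{eq:mean}
\phi_i(o)=0 \qquad \mbox{and} \qquad \E[\phi_i(x)] = (f_i - f_iQ_i)\, v_i(\cdot,x) \geq 0 .
\end{equation}
The next lemma is the duality theorem of~\cite{CDW} in matrix notation.

\begin{lemma} \label{lem:dual}
In a finite environment, $\rev$ is the minimum of $\E[\max_x \sum_i \phi_i(x)]$ over all admissible $Q_1,\ldots,Q_n$.
\end{lemma}
\begin{proof}
Let $y_i(t)$ be the distribution of the outcome when agent $i$ reports $t$, and let $u_i(t)$ be the expected utility of type $t$. Then $\rev$ is the maximum of $\sum_{i,t} f_i(t) [\langle v_i(t),y_i(t)\rangle - u_i(t)]$ over allocation rules and vectors $u_i \geq 0$, subject to
\[
u_i(t') - u_i(t) - \langle v_i(t')-v_i(t),\, y_i(t) \rangle \geq 0 \qquad (t' \neq t).
\]
This linear program is feasible and bounded. Give the displayed constraint the multiplier $f_i(t)Q_i(t,t') \geq 0$, and choose the diagonal of $Q_i$ so that its rows sum to zero. The Lagrangian is
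\[
\sum_{i,t} f_i(t) \langle \phi_i(t), y_i(t) \rangle + \sum_i (f_iQ_i - f_i)\, u_i .
\]
Its supremum is $\E[\max_x \sum_i \phi_i(x)]$ if every $Q_i$ is admissible, and is infinite otherwise. The lemma follows from strong duality.
\end{proof}

\xhdr{VCG with a reserve.}
Let $x^*$ be an efficient outcome and let $Z_{-i} = \max_x \sum_{j \neq i} v_j(x)$, so that $Z - v_i(x^*) \leq Z_{-i} \leq Z$. Given $B \geq 0$, \emph{VCG with reserve $B$} does the following.
\begin{enumerate}
\item If $Z<B$, it chooses $o$ and charges nothing.
\item If $Z \geq B$, it chooses $x^*$ and charges agent $i$ the amount $p_i = \max\{B,Z_{-i}\} - (Z - v_i(x^*))$.
\end{enumerate}
This is VCG with an extra bidder who values $o$ at $B$, so it is truthful in dominant strategies. When $Z \geq B$ we have $0 \leq p_i \leq v_i(x^*)$ and $p_i \geq B-Z+v_i(x^*)$. This gives two lower bounds on the total payment in that case:
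\begin{align}
\textstyle \sum_i p_i & \geq \textstyle \sum_i (B - Z_{-i})^+, \label{eq:pay1} \\
\textstyle \sum_i p_i & \geq Z - n(Z-B). \label{eq:pay2}
\end{align}
Let $R(B)$ be the expected revenue with reserve $B$, and let $R = \sup_B R(B) \leq \rev$.

\section{Warm-up: Uniform single-parameter values}
\label{sec:uniform}

We begin with the question left open in~\cite[Section 3]{KY}. Its solution illustrates a method that we use again later: to compare revenue with welfare, couple the true values with a second profile and average the virtual values given that profile.

\begin{proposition} \label{prop:uniform}
Among single-parameter environments with $n$ i.i.d.\ uniform $[0,1]$ values, the public project has the smallest ratio $\rev/\E[Z]$.
\end{proposition}
\begin{proof}
Let $H(y) = \max_{S \in \feas} \sum_{i \in S} y_i$, a non-negative, convex, positively homogeneous function on $\R^n$. If $v$ is the vector of values, then $\E[Z]=\E[H(v)]$. Myerson's theorem~\cite{Myerson} gives $\rev = \E[H(\phi)]$, where $\phi_i = 2v_i-1$. The ratio for the public project is thus $r_n = \frac2n \E[(\sum_i \phi_i)^+]$.

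Let $A$ be the event $\sum_i v_i > n/2$. Put the agents in a uniformly random order. On $A$, let $j$ be the agent at which the running sum of values first exceeds $n/2$, and let $L$ consist of $j$ and all later agents. Set $a_i=v_i$ for agents before $j$, set $a_i=0$ for agents after $j$, and choose $a_j$ so that $\sum_i a_i = n/2$. Given the order, $A$, $L$ and $a$, the values $v_i$ for $i \in L$ are independent and uniform on $[a_i,1]$.

On $A$, put $u_i = (v_i-a_i)/(1-a_i)$ for $i \in L$. In all other cases let $u_i$ be a fresh uniform sample. Then $u$ is uniform on $[0,1]^n$ and independent of $(\one_A,L,a)$, and
\[
\one_A \phi_i = \one_A (2a_i-1) + 2 \cdot \one_A \one_{i \in L} (1-a_i)\, u_i .
\]
The terms $\one_A(2a_i-1)$ sum to zero, so by symmetry each has mean zero. Hence $\E[\one_A \phi \given u] = ru$ for some scalar $r$. Summing the coordinates and taking expectations shows that $r=r_n$. By Jensen's inequality,
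\[
\rev \geq \E[H(\one_A \phi)] \geq \E[H(r_n u)] = r_n \E[Z]. \qedhere
\]
\end{proof}

Two features of this argument are special to the uniform distribution.
\begin{enumerate}
\item We knew the optimal mechanism. In general we do not, and Section~\ref{sec:sample} works with VCG payments instead.
\item Virtual values were affine functions of values. In general they need not even be monotone, and Section~\ref{sec:optimal} builds the coupling from the matrices $Q_i$.
\end{enumerate}

\section{General environments with a single sample}
\label{sec:sample}

In this section the distributions are arbitrary and need not have finite support.

\subsection{A concentration inequality for the surplus}

The variable $Z_{-i}$ does not depend on $v_i$. So for any finite measure $\nu$ on $[0,\infty)$ with distribution function $g(z)=\nu([0,z])$, the Efron--Stein inequality gives
\begin{equation} \label{eq:es}
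\Var(g(Z)) \leq \E \Big[ \sum_i d_i^2 \Big], \qquad \mbox{where } d_i = \nu((Z_{-i},Z]).
\end{equation}
The same intervals appear when we integrate~\eqref{eq:pay1} over the reserve:
\begin{equation} \label{eq:int}
\int R(B)\, d\nu(B) \geq \E \Big[ \sum_i \int_{(Z_{-i},Z]} (B-Z_{-i})\, d\nu(B) \Big]
= \E \Big[ \sum_i \int_0^\infty \nu((Z_{-i}+s,Z])\, ds \Big].
\end{equation}
Comparing the two shows that revenue controls the spread of $Z$.

\begin{lemma} \label{lem:conc}
For every $s>0$, both $\Pr(Z \geq m+s)$ and $\Pr(Z \leq m-s)$ are at most $4R/s$.
\end{lemma}
\begin{proof}
Let $0 \leq a<b$ and let $\nu$ be Lebesgue measure on $[a,b]$. Then $\nu((Z_{-i}+s,Z]) \geq (d_i-s)^+$, whose integral over $s$ is $d_i^2/2$. By~\eqref{eq:int}, \eqref{eq:es} and~\eqref{eq:var},
\[
(b-a) R \geq \tfrac12 \Var(g(Z)) \geq \tfrac12 (b-a)^2 \Pr(Z \leq a) \Pr(Z \geq b).
\]
Take $[a,b]=[m,m+s]$ for the first claim. Take $[a,b]=[m-s,m]$ for the second, which is trivial if $s>m$.
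\end{proof}

\subsection{The single-sample mechanism}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
The reserve $B$ is an independent copy of $Z$. By symmetry, the expected welfare is $\E[Z \one_{Z \geq B}] \geq \frac12 \E[\max\{Z,B\}] \geq \frac12\E[Z]$.

Let $R_1$ be the expected revenue, and suppose for a contradiction that $R_1 < m/(300\sqrt n)$. Put
\[
\ell = \frac{m}{2n}, \qquad h = \frac{1}{30 \sqrt n}.
\]
Divide $[m,\infty)$ into cells $[m+j\ell,\, m+(j+1)\ell)$ for $j \geq 0$. Let $\pi_j$ be the probability that $Z$ lies in cell $j$, so that $\sum_j \pi_j \geq \frac12$.

We first show that little probability lies in heavy cells. With probability at least $\pi_j^2/2$, both $Z$ and $B$ lie in cell $j$ and $B \leq Z$. By~\eqref{eq:pay2} the revenue is then at least $m-n\ell = m/2$. Hence $R_1 \geq \frac m4 \sum_j \pi_j^2$, and
\[
\sum_j (\pi_j-h)^+ \leq \sum_j \frac{\pi_j^2}{4h} \leq \frac{R_1}{mh} \leq \frac1{10}.
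\]
Restrict the law of $Z$ to $[m,\infty)$ and scale it down within each cell, so that cell $j$ has mass $\min\{\pi_j,h\}$. Call the resulting measure $\nu$, and define $g$ and $d_i$ from it as above. Its total mass is at least $\frac25$.

Next we bound $\Var(g(Z))$ from below. We have $g(m) \leq h$, so $\Pr(g(Z) \leq h) \geq \frac12$. Also $\nu(\{z : g(z)<s\}) \leq s$, and the law of $Z$ dominates $\nu$, so $\Pr(g(Z) \geq s) \geq \frac25 - s$. Since $\frac25-h \geq \frac{11}{30}$, equation~\eqref{eq:var} gives
\begin{equation} \label{eq:varlow}
\Var(g(Z)) \geq \tfrac12\, \E\big[((g(Z)-h)^+)^2\big] \geq \int_0^{11/30} s \left(\tfrac{11}{30}-s\right) ds = \tfrac16 \left(\tfrac{11}{30}\right)^3 > (0.09)^2 .
\end{equation}

Finally we bound the variance from above. An interval of length $s$ meets at most $s/\ell+2$ cells, so $\nu((Z_{-i}+s,Z]) \geq (d_i - 2h - hs/\ell)^+$. The law of $B$ dominates $\nu$, so~\eqref{eq:int} yields
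\[
R_1 \geq \frac{\ell}{2h}\, \E\Big[ \sum_i ((d_i-2h)^+)^2 \Big].
\]
By~\eqref{eq:es} and the triangle inequality in $L^2$,
\[
\sqrt{\Var(g(Z))} \leq \sqrt{2hR_1/\ell} + 2h\sqrt n \leq \sqrt{\tfrac{4}{9000}} + \tfrac1{15} < 0.088 .
\]
This contradicts~\eqref{eq:varlow}.
\end{proof}

\subsection{From the median to the mean}

\begin{corollary} \label{cor:mean}
If $\E[Z^2] \leq c^2\,\E[Z]^2 < \infty$ with $c \geq 1$, then $\E[Z] \leq m + O(\log (2cn))\, R$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:sample} gives $m \leq 300\sqrt n\, R$. Together with Lemma~\ref{lem:conc}, this shows that $R>0$. Let $\omega = \E[Z]/R \geq 1$ and $S = 4c^2\omega^2R$. Using Lemma~\ref{lem:conc} below $S$ and Markov's inequality for $Z^2$ above $S$,
\[
\E[(Z-m)^+] \leq \int_0^S \min\Big\{1,\frac{4R}{s}\Big\} ds + \int_S^\infty \frac{\E[Z^2]}{s^2}\, ds \leq (5 + 8 \ln (c\omega))\, R .
\]
Thus $\omega \leq m/R + 5 + 8\ln(c\omega)$. As $8 \ln \omega \leq \omega/2+15$, it follows that $\omega \leq 600\sqrt n + 16 \ln c + 40$. Substituting this into the logarithm completes the proof.
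\end{proof}

\section{General environments with a known prior}
\label{sec:optimal}

From now on environments are finite. Fix admissible matrices attaining the minimum in Lemma~\ref{lem:dual}, so that
\begin{equation} \label{eq:rev}
\rev = \E\Big[\max_x \sum_i \phi_i(x)\Big].
\end{equation}
We will split the surplus into the expected value of the best fixed outcome and a fluctuation term. We show that the fluctuation can be collected up to a logarithmic factor, and then sell the fixed outcome as a public project.

\subsection{Recovering values from virtual values}

The following lemma concerns one agent, whose index we omit. It allows us to disregard a set of types with very large values, even though those types may dominate the virtual valuation.

\begin{lemma} \label{lem:couple}
Let $G \subseteq T$ satisfy $f(G) \geq \frac12$, and suppose $v(t,x) \leq b$ for all $t \in G$ and $x \in X$. Let $\hat f$ be $f$ conditioned on $G$. For every integer $k \geq 1$ there is a random pair $(s,t)$ with $s \sim \hat f$ and $t \sim f$ such that, for all $x$,
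\[
v(s,x) - \E[v(s,x)] \leq (2k+1)\, \E[\phi(t,x) \given s] + 2^{-k} b .
\]
\end{lemma}
\begin{proof}
Let $D$ be the diagonal matrix with ones on $G$ and zeros elsewhere. The matrix $I+D-Q$ has non-positive off-diagonal entries and positive row sums, so it has a non-negative inverse $K$. We have
\[
(I+D-Q)v = \phi + Dv, \qquad (I+D-Q)\one = \one + D\one, \qquad f(I+D-Q) \geq fD,
\]
the last by admissibility. Multiplying by $K$,
\[
v = K\phi + KDv, \qquad \one = K\one + KD\one, \qquad fDK \leq f .
\]
Since $K\one \geq KD\one$, the second relation gives $KD\one \leq \frac12\one$. Set $M = \sum_{j=0}^{k-1} (KD)^j K$ and $e = (KD)^k \one$, so that $0 \leq e \leq 2^{-k}\one$. Iterating the three relations gives
\[
v = M\phi + (KD)^k v, \qquad \one = M\one + e, \qquad fDM = \sum_{j=1}^k f(DK)^j \leq kf .
\]
Because $v \leq b$ on $G$, every entry of $(KD)^kv$ lies in $[0,2^{-k}b]$.

The matrix $N = M + ef$ is stochastic. Write $\bar\phi = f\phi$, which is non-negative by~\eqref{eq:mean}. Then $N\phi = v - (KD)^kv + e\bar\phi$, and so
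\begin{equation} \label{eq:sandwich}
v(s,x) - 2^{-k}b \;\leq\; (N\phi)(s,x) \;\leq\; v(s,x) + \bar\phi(x)
\end{equation}
for all $s$ and $x$. Moreover $\hat f \leq 2fD$, so $\hat f N \leq (2k+1) f$.

Draw $s \sim \hat f$, and then draw $t$ from
\[
f + \frac{N(s,\cdot) - \hat f N}{2k+1}.
\]
This is a probability vector by the last inequality, and its average over $s$ is $f$. Using both sides of~\eqref{eq:sandwich},
\begin{align*}
(2k+1)\, \E[\phi(t,x) \given s] & = (2k+1)\bar\phi(x) + (N\phi)(s,x) - (\hat f N \phi)(x) \\
& \geq 2k\, \bar\phi(x) + v(s,x) - 2^{-k}b - \E[v(s,x)] .
\end{align*}
The lemma follows since $\bar\phi(x) \geq 0$.
\end{proof}

\begin{proposition} \label{prop:fluct}
For each $i$, let $G_i$ be a set of types of probability at least $\frac12$ on which all values are at most $b$. Let $\good$ be the event that $t_i \in G_i$ for all $i$. For every integer $k \geq 1$,
\[
\E \Big[ \max_x \sum_i \big( v_i(x) - \E[v_i(x) \given \good] \big) \;\Big|\; \good \Big] \leq (2k+1)\, \rev + 2^{-k} n b .
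\]
\end{proposition}
\begin{proof}
Draw the pairs $(s_i,t_i)$ of Lemma~\ref{lem:couple} independently. The profile $s$ is distributed as the type profile conditioned on $\good$. So the left side is at most
\[
(2k+1)\, \E\Big[ \max_x \E\Big[ \sum_i \phi_i(t_i,x) \;\Big|\; s \Big] \Big] + 2^{-k}nb .
\]
Now apply Jensen's inequality and~\eqref{eq:rev}.
\end{proof}

\subsection{The revenue of a given environment}

\begin{proof}[Proof of Theorem~\ref{thm:dev}]
Apply Proposition~\ref{prop:fluct} with $G_i=T_i$, $b=1$ and $k = \lceil \log_2(2n/\dev) \rceil$. It gives $\dev/2 \leq (2k+1)\rev$. Since $\dev \leq n$, we have $4k+2 \leq 10\log_2(2n/\dev)$, and the lower bound follows.

For the upper bound, note that $\delta<1$ because $\dev>0$. Write $\bar v_i(x) = \E[v_i(x)]$. Using extra randomness independently for each agent, let $J_i$ be the indicator of an event of probability exactly $\delta$ on which $v_i$ is identically zero. Let $\xi$ be the outcome of an optimal mechanism. The zero type has non-positive expected payment, and every type can imitate it. So the expected utility of agent $i$ is at least $\E[\bar v_i(\xi) \given J_i=1] = \E[\bar v_i(\xi) J_i/\delta]$. Subtracting utilities from welfare,
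\[
\rev \leq \E\Big[\sum_i \big(v_i(\xi) - \bar v_i(\xi)\big)\Big] + \E\Big[\sum_i \bar v_i(\xi)\,(1-J_i/\delta)\Big].
\]
The first term is at most $\dev$. For every fixed $x$, checking the cases $J_i=0$ and $J_i=1$ shows that
\[
\bar v_i(x)\,(1-J_i/\delta) = \tfrac{1-\delta}{\delta}\, \E[v_i(x) - \bar v_i(x) \given J_i].
\]
By Jensen's inequality the second term is at most $\frac{1-\delta}{\delta}\dev$. The two bounds sum to $\dev/\delta$.
\end{proof}

\subsection{Public projects}

The constant $\sqrt{2\pi}$ comes from the next mechanism, which converts each value to an exponentially distributed score.

\begin{proposition} \label{prop:public}
Let $n \geq 2$ and $\gamma_n = n^{n-2}e^{-n}/(n-2)!$. For every outcome $x$, every $b>0$ and every $0<\lambda<\sqrt n$,
\[
\sum_i \E[\min\{v_i(x),b\}] \leq \frac{\rev}{\gamma_n (1-\lambda^2/n)} + nbe^{-\lambda}.
\]
\end{proposition}
\begin{proof}
Choose a non-decreasing $g_i : [0,\infty) \to \R_{\geq 0}$ such that $g_i(\eta)$ has the law of $v_i(x)$ when $\eta$ is exponential with mean $1$. Give agent $i$ a score $\eta_i$, drawn from the exponential law conditioned on $g_i(\eta_i)$ being her reported value for $x$. Choose $x$ if $\sum_i \eta_i \geq n$, and choose $o$ otherwise. Let $\theta_i = n - \sum_{j \neq i}\eta_j$. If $x$ is chosen and $\theta_i>0$, agent $i$ pays $g_i(\theta_i)$; otherwise she pays nothing.

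When $\theta_i \leq 0$ her report does not affect her utility. When $\theta_i>0$ she faces the posted price $g_i(\theta_i)$: higher reports produce $x$ and lower reports produce $o$. So the mechanism is truthful and individually rational.

Under truthful reporting the scores are independent exponentials. At a point $s \in (0,\lambda]$, the density of $\theta_i$ is therefore
\[
\frac{(n-s)^{n-2}e^{-(n-s)}}{(n-2)!} = \gamma_n \Big(1-\frac sn\Big)^{n-2} e^s \geq \gamma_n \Big(1-\frac{s^2}{n^2}\Big)^n \geq \gamma_n \Big(1-\frac{\lambda^2}{n}\Big).
\]
Given $\theta_i=s$, agent $i$ pays $g_i(s)$ with probability $e^{-s}$. Hence
\[
\rev \geq \gamma_n \Big(1-\frac{\lambda^2}{n}\Big) \sum_i \int_0^\lambda g_i(s)e^{-s}\, ds .
\]
To finish, observe that $\E[\min\{v_i(x),b\}] \leq \int_0^\lambda g_i(s)e^{-s}\,ds + be^{-\lambda}$.
\end{proof}

\subsection{The sharp revenue-to-welfare bound}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
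Theorem~\ref{thm:sample} gives $m \leq 300\sqrt n\,\rev$, so by enlarging $C$ we may assume that $n$ is large. Put $b = 2n\,\rev$, and let $G_i$ be the set of types whose values are all at most $b$. The seller could offer agent $i$ her favorite outcome at price $b$, and choose $o$ if she declines. This earns at most $\rev$, so $f_i(G_i) \geq 1-\frac1{2n}$, and $\Pr(\good) \geq \frac12$.

Proposition~\ref{prop:fluct} with $k = \lceil \log_2 (2n^2) \rceil$ gives
\begin{equation} \label{eq:split}
\E[Z \given \good] \leq \max_x \sum_i \E[v_i(x) \given \good] + O(\log n)\, \rev .
\end{equation}
We have $\E[v_i(x) \given \good] \leq (1+\frac1n)\, \E[\min\{v_i(x),b\}]$. By Stirling's formula, $1/\gamma_n = \sqrt{2\pi n}\,(1+O(1/n))$. So Proposition~\ref{prop:public} with $\lambda = 2\ln n$, for which $nbe^{-\lambda}=2\,\rev$, gives
\begin{equation} \label{eq:fixed}
\max_x \sum_i \E[v_i(x) \given \good] \leq \big(\sqrt{2\pi n} + O(1)\big) \rev .
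\end{equation}
Lastly, Lemma~\ref{lem:conc} and the bound $m \leq 300\sqrt n\,\rev$ give
\begin{equation} \label{eq:median}
m - \E[Z \given \good] \leq 2\, \E[(m-Z)^+] \leq 2\int_0^m \min\Big\{1, \frac{4\,\rev}{s}\Big\} ds = O(\log n)\, \rev .
\end{equation}
Adding \eqref{eq:split}, \eqref{eq:fixed} and~\eqref{eq:median} proves the bound on $m$. The bound on $\E[Z]$ follows from Corollary~\ref{cor:mean}.

For tightness, take a public project with i.i.d.\ exponential values of mean $1$. Myerson's virtual values are $v_i-1$, so the optimal revenue is
\[
\E\Big[\Big(\sum_i v_i - n\Big)^+\Big] = \frac{n^{n+1}e^{-n}}{n!} \leq \sqrt{\frac{n}{2\pi}} .
\]
Round the values down to a finite grid containing $0$. This does not increase the optimal revenue, since a monotone allocation rule for the rounded values is monotone for the original ones and has the same threshold payments. As the grid is refined and extended, the mean and variance of $Z$ both tend to $n$. A median is within one standard deviation of the mean, so for a suitable grid $m$ and $\E[Z]$ are both at least $n-2\sqrt n$.
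\end{proof}

The proof also identifies the environments with low revenue. By~\eqref{eq:split} and~\eqref{eq:median}, if $\rev = o(m/\log n)$ then some fixed outcome has expected total value at least $(1-o(1))m$. In this sense, every environment with more than a logarithmic gap between revenue and median surplus contains a public project that accounts for nearly all of that surplus.

\section{Environments with exclusion}
\label{sec:excl}

Allowing exclusion produces a new environment whose outcomes are pairs $(x,S)$ with $S \subseteq [n]$, and in which agent $i$ has value $v_i(x)\one_{i \in S}$. The matrices fixed in~\eqref{eq:rev} remain admissible, so Lemma~\ref{lem:dual} gives
\begin{equation} \label{eq:revex}
\revex \leq \E\Big[\max_x \sum_i \phi_i(x)^+\Big].
\end{equation}
We must therefore bound the effect of taking positive parts inside a maximum of sums.

\subsection{A one-sided contraction inequality}

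The usual route to such a bound is symmetrization. It would introduce the maximum of $-\sum_i \phi_i(x)$, which~\eqref{eq:rev} does not control. The next lemma avoids it.

\begin{lemma} \label{lem:contract}
Let $\psi_1,\ldots,\psi_n$ be independent, finitely supported random functions on $X$ with $\E[\psi_i(x)]=0$ for all $i$ and $x$. For every function $a : X \to \R$,
\[
\E \Big[ \max_x \Big( a(x) + \sum_i \big(\psi_i(x)^+ - \E[\psi_i(x)^+]\big) \Big) \Big]
\leq \E \Big[ \max_x \Big( a(x) + 2\sum_i \psi_i(x) \Big) \Big].
\]
\end{lemma}
\begin{proof}
It suffices to treat $n=1$. The general case follows by replacing one summand at a time, conditioning on the others and absorbing them into $a$.

Write the random function as $\psi(t,\cdot)$ with $t \sim f$. Let $\xi=\xi(t)$ attain the maximum on the left, let $\mu$ be its law, and let $\xi' \sim \mu$ be independent of $t$. Let $A$ be the event $\psi(t,\xi) > \psi(t,\xi')$. The left side equals
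\[
\E[a(\xi)] + \E[\psi(t,\xi)^+ - \psi(t,\xi')^+] \leq \E[a(\xi)] + \Delta,
\qquad \mbox{where } \Delta = \E[(\psi(t,\xi)-\psi(t,\xi'))\one_A].
\]
Define $\pi_1(s,x) = \Pr(A,\, t=s,\, \xi=x)$ and $\pi_2(s,x) = \Pr(A,\, t=s,\, \xi'=x)$. These measures have the same first marginal. Let $\mu_1$ and $\mu_2$ be their second marginals, and put
\[
\sigma(s,x) = f(s)\mu(x) + \tfrac12 \big[ \pi_1(s,x) - \pi_2(s,x) - f(s)\mu_1(x) + f(s)\mu_2(x) \big].
\]
Since $\pi_2(s,x) \leq f(s)\mu(x)$ and $\mu_1 \leq \mu$, we have $\sigma \geq 0$. The bracket sums to zero over $s$ and also over $x$, so $\sigma$ has marginals $f$ and $\mu$. Since $\sum_s f(s)\psi(s,x)=0$ for every $x$, we have $\sum_{s,x} \sigma(s,x)\psi(s,x) = \Delta/2$. Therefore the right side is at least
\[
\sum_{s,x} \sigma(s,x) \big(a(x) + 2\psi(s,x)\big) = \E[a(\xi)] + \Delta . \qedhere
\]
\end{proof}

For a single outcome we need a sharp form of the anti-concentration inequality in~\cite{KY}, where the constant is $48\sqrt n$. Its proof is deferred to Appendix~\ref{app:scalar}.

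\begin{proposition} \label{prop:scalar}
Let $\alpha_n$ be the least number such that $\sum_i \E[Y_i^+] \leq \alpha_n\, \E[(\sum_i Y_i)^+]$ for all independent mean-zero random variables $Y_1,\ldots,Y_n$. Then $\alpha_n = \sqrt{\pi n/2}+O(1)$.
\end{proposition}

\subsection{The value of exclusion}

\begin{proof}[Proof of Theorem~\ref{thm:excl}]
Let $\psi_i(x) = \phi_i(x)-\E[\phi_i(x)]$ and $a(x) = \sum_i \E[\phi_i(x)]$. By~\eqref{eq:mean}, we have $a \geq 0$ and $\phi_i(x)^+ \leq \psi_i(x)^+ + \E[\phi_i(x)]$. So~\eqref{eq:revex} and Lemma~\ref{lem:contract} give
\[
\revex \leq \max_x \sum_i \E[\psi_i(x)^+] + \E\Big[\max_x \Big(a(x) + 2\sum_i \psi_i(x)\Big)\Big].
\]
Since $a + 2\sum_i\psi_i \leq 2\sum_i \phi_i$, the second term is at most $2\,\rev$. For each $x$, the null outcome and~\eqref{eq:rev} give
\[
\sum_i \E[\psi_i(x)^+] \leq \alpha_n\, \E\Big[\Big(\sum_i \psi_i(x)\Big)^+\Big] \leq \alpha_n\, \E\Big[\Big(\sum_i \phi_i(x)\Big)^+\Big] \leq \alpha_n\, \rev .
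\]
Thus $\revex \leq (\alpha_n+2)\rev$, and in particular $\kappa_n \leq \alpha_n+2$.

It remains to show that $\alpha_n \leq \kappa_n$. Given independent mean-zero $Y_i$, let $z_i = \E[Y_i^+]$ and $q_i = \Pr(Y_i>0)<1$. Consider the public project in which agent $i$ has value $z_i/q_i$ with probability $q_i$ and value $0$ otherwise. With exclusion, posted prices earn $\sum_i z_i$. Without it, apply Lemma~\ref{lem:dual} to the admissible matrix whose only non-zero off-diagonal entry is $q_i/(1-q_i)$, in the row of the zero type. The resulting virtual values are $z_i/q_i$ and $-z_i/(1-q_i)$, which are the conditional means of $Y_i$ given $Y_i>0$ and given $Y_i \leq 0$. (If $q_i=0$, the value, the virtual value and $Y_i$ all vanish.) By Jensen's inequality $\rev \leq \E[(\sum_i Y_i)^+]$. Hence $\sum_i z_i \leq \kappa_n \E[(\sum_i Y_i)^+]$, as required.
\end{proof}

\appendix

\section{Appendix: Proof of Proposition~\ref{prop:scalar}}
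\label{app:scalar}

We use Platonov's local limit theorem, as presented in~\cite{Pitman}. There is an absolute constant $C_0$ such that, if $S$ is a sum of independent Bernoulli variables with mean $\mu$ and variance $\sigma^2>0$, then for every integer $k$,
\begin{equation} \label{eq:llt}
\Big| \Pr(S=k) - \frac{1}{\sigma\sqrt{2\pi}}\, e^{-(k-\mu)^2/(2\sigma^2)} \Big| \leq \frac{C_0}{\sigma^2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:scalar}]
Let $z_i = \E[Y_i^+]$ and $P = \E[(\sum_i Y_i)^+]$. Let $J_i$ be the indicator of $Y_i>0$, and put $S = \sum_i J_i$ and $S_i = S-J_i$. For every integer $k$ we have $\one_{S>k} = \one_{S_i>k} + J_i \one_{S_i=k}$. Since $Y_i$ has mean zero and is independent of $S_i$,
\begin{equation} \label{eq:pivot}
\sum_i z_i \Pr(S_i=k) = \E\Big[\one_{S>k}\sum_i Y_i\Big] \leq P .
\end{equation}
Let $\mu$ and $\sigma^2 \leq n/4$ be the mean and variance of $S$. Each $S_i$ has mean in $[\mu-1,\mu]$ and variance in $[\sigma^2-\frac14,\sigma^2]$. By~\eqref{eq:llt}, there is an absolute constant $C_1 \geq 1$ such that whenever $\sigma \geq 1$,
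\[
\Pr(S_i = \lfloor \mu \rfloor) \geq \frac{1-C_1/\sigma}{\sigma\sqrt{2\pi}} \qquad \mbox{for all } i.
\]
If $\sigma \geq 2C_1$, then~\eqref{eq:pivot} gives
\[
\sum_i z_i \leq \sqrt{2\pi}\,(\sigma+2C_1)\,P \leq \big(\sqrt{\pi n/2}+O(1)\big)P.
\]
If $\sigma<2C_1$, sum~\eqref{eq:pivot} over the at most $4\sigma+4$ integers in $[\mu-2\sigma-2,\, \mu+2\sigma+1]$. By Chebyshev's inequality each $S_i$ lies in this interval with probability at least $\frac34$, so $\sum_i z_i = O(1) \cdot P$. This proves the upper bound on $\alpha_n$.

For the lower bound, let the $Y_i$ be uniform on $\{-1,1\}$. Then $\sum_i z_i = n/2$, and~\eqref{eq:pivot} is an equality for $k = \lfloor n/2 \rfloor$. By Stirling's formula,
\[
\alpha_n \geq 2^{n-1} \Big/ \binom{n-1}{\lfloor n/2 \rfloor} = \sqrt{\pi n/2} + O(n^{-1/2}). \qedhere
\]
\end{proof}

\end{document}
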